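\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\EQ}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\hh}{\tfrac{\hbar}{2}}

\title{The $q$-Deformed AdS$_5\times S^5$ Dressing Factor at Complex Coupling:\\ Existence, Uniqueness and Mirror Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing equation of the $q$-deformed AdS$_5\times S^5$ world-sheet S-matrix has been solved, starting from an ansatz, on two real slices of its coupling space: one with $q$ a phase and one with $q$ real. We solve it for all complex values of the two couplings outside a set of real codimension two, and prove uniqueness. The couplings fall into two overlapping families, in which the mirror region is an annulus or an infinite strip. In each family unitarity, crossing, fusion and regularity in the magnon and mirror regions fix the dressing factor up to a sign, with no ansatz for its form. For real $q$ we obtain a series free of integrals. From it we prove the mirror duality of the dressing factor, previously checked numerically, and extend the duality to complex coupling. Where the families overlap, their solutions differ by an explicit CDD factor. As a result the real-$q$ dressing factor is not the analytic continuation of the one with $q$ a phase, although the two agree to all orders in the semi-classical expansion.
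\end{abstract}

\newpage

\section{Introduction}\label{s1}

Integrability reduces the spectral problem of the string on AdS$_5\times S^5$ to a two-body world-sheet S-matrix. Symmetry fixes this S-matrix up to one scalar function, the dressing factor. That function is constrained by Janik's crossing equation \cite{Janik}. It was found in \cite{BHL,BES} and written as a double contour integral in \cite{DHM}. The symmetry algebra has a quantum group deformation, whose $R$-matrix \cite{BK} depends on two couplings, $q$ and $\xi$, and makes sense when both are complex.

Hoare, Hollowood and Miramontes \cite{HHM} found a dressing factor for the deformed theory with $q=e^{i\pi/k}$, $k>1$, and $0<\xi<1$. They assumed the decomposition into $\chi$-functions known from the undeformed theory, put $q$-gamma functions into the double integral, and verified crossing. This is the regime associated with the $\lambda$-deformed string \cite{HMS}, and its bound states and thermodynamics were studied in \cite{HHM2,TBA2}. The formula was carried over to real $q$ and imaginary $\xi$, the regime of the $\eta$-deformed string \cite{DMV}, by Arutyunov, Borsato and Frolov \cite{ABF} and by Arutyunov, de Leeuw and van Tongeren \cite{ALT}. The latter authors discovered that a double Wick rotation then acts as $\xi\to1/\xi$. For the dressing factor this ``mirror duality'' is a non-trivial identity, which they verified numerically. To our knowledge the identity has not been proved, the problem has not been solved away from these two slices, and there is no uniqueness theorem on either of them.

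The purpose of this paper is to supply these three things. The main result, stated precisely in section \ref{s3}, is that for complex $(q,\xi)$ outside a set of real codimension two the dressing factor exists and, once the magnon and mirror regions are specified, is unique up to a sign. The $\chi$-decomposition is a conclusion of the argument. We then prove mirror duality. Finally we determine how the two known dressing factors are related: they belong to different analytic families, whose ratio is a non-perturbative CDD factor.

Several ideas come from the undeformed theory. Volin \cite{Volin} derived the $q=1$ dressing factor as a minimal solution, assuming the $\chi$-decomposition. We use his reduction of crossing to a difference equation, and his observation that the ambiguity is governed by a periodic function. It is known that the $\chi$-decomposition makes fusion work \cite{CDO,Roiban,AF}, and we use the converse. The improved mirror dressing factor was introduced in \cite{AF}, and appendix C of \cite{Volin2} identifies it with the solution of the mirror crossing equation. This is the undeformed precursor of section \ref{s6}.

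The plan is as follows. Section \ref{s2} describes the rapidity torus at complex coupling. Section \ref{s3} lists the conditions on the dressing factor and states the main result. Existence is proved in section \ref{s4} and uniqueness in section \ref{s5}. Section \ref{s6} treats mirror duality and section \ref{s7} compares the two families. The range of couplings and some identities are worked out in two appendices.

\section{The Rapidity Torus at Complex Coupling}\label{s2}

A fundamental particle is labelled by a point $z=(x^+,x^-)$ on the curve
\EQ{
q^{-1}\Big(x^++\frac1{x^+}\Big)-q\Big(x^-+\frac1{x^-}\Big)=(q-q^{-1})\Big(\xi+\frac1\xi\Big)\ .
\label{disp}
}
The antipode is $\bar z=(1/x^+,1/x^-)$. We write
\EQ{
\xi=\tanh\frac\ell2\ ,\qquad q=e^{\hbar/2}\ ,\qquad e^{v(x)}=\frac{(1+\xi x)(1+\xi/x)}{1-\xi^2}\ ,
\label{map}
}
so that \eqref{disp} is solved by $v(x^\pm)=v\pm\hh$. The map $x\mapsto e^v$ has degree two, is invariant under $x\to1/x$, and is branched over $v=\pm\ell$. It satisfies
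\EQ{
\Big(1-\frac1{xy}\Big)\Big(1-\frac yx\Big)=\frac{1-\xi^2}{\xi x}\big(e^{v(x)}-e^{v(y)}\big)\ .
\label{fact}
}
We take the cut to be the straight segment $\cC=[-\ell,\ell]$. Since the choice of logarithms determines the cuts, we regard $(\ell,\hbar)$ as the couplings.

Assume that $\ell$ and $\hbar$ are linearly independent over $\mathbb R$, and define real numbers $\alpha$ and $\beta$ by
\EQ{
2\pi i=2\alpha\,\ell+\beta\,\hbar\ .
\label{ab}
}
There are two families of couplings. Each comes with an infinite curve $\Gamma\supset\cC$, which plays the role of the real rapidity axis.

\medskip
{\bf Type $\boldsymbol\eta$:} $|\alpha|>1$. Put $\omega=2\pi i\operatorname{sign}\alpha$ and let $\Gamma$ be the broken line through the points $\ldots,-\ell,\ \ell,\ \omega-\ell,\ \omega+\ell,\ldots$. Here necessarily $|q|\neq1$. The theory of \cite{ALT} has $v=iu$, $\ell=i\vartheta$ with $0<\vartheta<\pi$, and $\hbar<0$, so that $\alpha=\pi/\vartheta$ and $\beta=0$.

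\medskip
{\bf Type $\boldsymbol\lambda$:} $|\beta|>1$. Put $\omega=2\pi i\operatorname{sign}\beta$ and let $\Gamma$ be the line $\mathbb R\ell$. The theory of \cite{HHM} has $v=2\pi u/k$, $\ell>0$ and $\hbar=2\pi i/k$, so that $\alpha=0$ and $\beta=k$.

\medskip
The two families are open and they overlap. Our equations depend on $q$ only through $q^2$. In appendix \ref{aA} we show that every pair $(q^2,\xi)$ with $q^2\neq0,1$ and $\xi\neq0,\pm1$ has logarithms of at least one type, apart from the cases
\EQ{
\big\{\,|q|=1,\ \xi\in i\mathbb R\,\big\}\ ,\qquad q^{\pm2}=e^{\ell}\ ,\qquad q^{\pm2}=e^{2\ell}\ .
\label{exc}
}
This set has real codimension two.

For both types $\Gamma$ meets each line parallel to $\hbar$ exactly once. We can therefore define a real \emph{height} $t(v)$ by $v\in\Gamma+t(v)\hbar$, and words such as ``above'' and ``below'' refer to it. The copies $\cC+2\pi im$ of the cut are disjoint. They lie at height $0$ for type $\eta$ and at height $m\beta$ for type $\lambda$. Hence \emph{the only copies of the cut with $|t|\leq1$ are those contained in $\Gamma$}, a fact we use throughout.

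The preimage of $\cC$ in the $x$-sphere is a Jordan curve $\gamma$, whose two sides are exchanged by $x\to1/x$. Let $D$ be the side containing $\infty$, and let $x(v)\in D$ be the inverse of \eqref{map} away from the cuts. Then $D$ also contains $-1/\xi$. Indeed this holds for real $\ell$, where $\gamma$ is the unit circle, the point $-1/\xi$ never lies on $\gamma$, and the set of $\ell\neq0$ for which the copies of $\cC$ are disjoint is connected.

Two regions of the torus \eqref{disp} will matter. The \emph{magnon sheet} $\cR_0$ consists of the points with $x^\pm\in D$. It is the $e^v$-sphere, including $v=\pm\infty$, with the two disjoint cuts $\cC_\pm=\cC\mp\hh$ removed. It is thus an annulus, and $x^\pm$ is a local coordinate on the torus along the boundary component over $\cC_\pm$. The \emph{mirror band} $\cM$ consists of the points
\EQ{
\big(1/x(v+\hh),\ x(v-\hh)\big)\ ,\qquad |t(v)|<\tfrac12\ ,
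}
together with its two edges $t=\pm\frac12$. It is attached to $\overline{\cR}_0$ along the lower lip of $\cC_+$. Its upper edge contains the antipodes of the points on the upper lip of $\cC_-$. For type $\eta$ it is an annulus and for type $\lambda$ an infinite strip. Table \ref{t1} collects these data.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ccccc}
\toprule
type & condition & mirror band & kernel & contains\\
\midrule
$\eta$ & $|\alpha|>1$ & annulus & \eqref{keta} & $q$ real, $\xi$ imaginary\\
$\lambda$ & $|\beta|>1$ & strip & \eqref{klam} & $q$ a phase, $0<\xi<1$\\
\bottomrule
\end{tabular}
\end{center}
\caption{\small The two families of couplings.}
\label{t1}
\end{table}

\section{Crossing, Unitarity and Fusion}\label{s3}

We normalize the dressing factor as in \cite{HHM,ALT}, so that the amplitude in the $\mathfrak{su}(2)$ sector is
\EQ{
S_{\mathfrak{su}(2)}=\frac1{\sigma(z_1,z_2)^2}\cdot\frac{x_1^++\xi}{x_1^-+\xi}\cdot\frac{x_2^-+\xi}{x_2^++\xi}\cdot\frac{\sinh\frac12(v_1-v_2-\hbar)}{\sinh\frac12(v_1-v_2+\hbar)}\ .
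\label{su2}
}
The crossing equation derived in \cite{HHM} from the $R$-matrix is
\EQ{
\sigma(\bar z_1,z_2)\,\sigma(z_1,z_2)=\frac{x_2^-+\xi}{x_2^++\xi}\cdot\frac{x_1^--x_2^+}{x_1^--x_2^-}\cdot\frac{1-\frac1{x_1^+x_2^+}}{1-\frac1{x_1^+x_2^-}}\ .
\label{cross}
}
Its derivation is algebraic and applies to complex couplings. We impose the following conditions.

\medskip
(i) {\bf Regularity on the magnon sheet:} $\sigma$ is holomorphic and has no zeros in a neighbourhood of $\overline{\cR}_0\times\overline{\cR}_0$ in the product of tori.

(ii) {\bf Unitarity:} $\sigma(z_1,z_2)\sigma(z_2,z_1)=1$.

(iii) {\bf Regularity on the mirror band:} $\sigma$ continues through the lower lip of $\cC_+$ to a single-valued holomorphic function without zeros in a neighbourhood of $\cM\times\cR_0$. For type $\lambda$ and fixed $z_2$, $\log\sigma$ grows at most like a power of $|v_1|$ on $\cM$.

(iv) {\bf Crossing:} \eqref{cross} holds for $z_1$ on the upper lip of $\cC_-$ and $z_2\in\cR_0$, with $\sigma(\bar z_1,z_2)$ defined by (iii).

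(v) {\bf Fusion:} the product $\sigma(v+\hh,z_2)^2\,\sigma(v-\hh,z_2)^2$, with both factors evaluated on $\cR_0$, has no discontinuity across $v\in\cC$.

\medskip
The path in (iv) crosses $\cC_+$ and then $\cC_-$. This is the choice $\varepsilon=1$ of \cite{HHM}, the one made by the string theory. Being an identity between analytic functions, \eqref{cross} persists under any further continuation in $z_1$ and $z_2$.

Condition (v) is the bootstrap. The two particles with rapidities $v\pm\hh$ form a bound state labelled by $x(v\pm\hbar)$. Its amplitude cannot depend on whether the parameter shared by the constituents is $x(v)$ or $1/x(v)$, and the other factors in \eqref{su2} already have this property.

Our main result is the following.

\begin{quote}
\emph{For all couplings of type $\eta$, and for all couplings of type $\lambda$, conditions {\rm(i)--(v)} have exactly one solution up to an overall sign. It is given by \eqref{sol}, with the kernel \eqref{keta} or \eqref{klam} respectively, and it is holomorphic in $(\ell,\hbar)$.}
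\end{quote}

\noindent The sign drops out of the S-matrix.

It is convenient to move the crossing equation into the band, as in \cite{Volin}. In the rest of this section and in sections \ref{s4} and \ref{s5}, $x^\pm$ stands for $x(v\pm\hh)\in D$. We write $\Delta f=f(x^+)-f(x^-)$, with a subscript to indicate the particle, and use $y$ for the variable on which $\Delta_2$ acts. Define
\EQ{
L(x,y)=\log\Big(1-\frac1{xy}\Big)\ ,\qquad \mu(x)=\log\Big(1+\frac\xi x\Big)\ ,
}
with the branches that vanish at infinity. The function $\mu$ is holomorphic near $\overline D$, and $L$ is holomorphic near $\overline D\times D$ and near $D\times\overline D$.

Let $\sigma^\uparrow$ denote $\sigma$ on $\cM$ as a function of $v_1$. Let $\sigma^\downarrow$ denote its continuation downwards through the upper lip of $\cC_-$, which replaces $x_1^-$ by $1/x_1^-$. Making that replacement in \eqref{cross} shows that (iv) is equivalent to
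\EQ{
\sigma^\uparrow\sigma^\downarrow=\exp\Delta_2\big[L(x_1^+,y)+L(x_1^-,y)-\mu(y)\big]
\label{cross2}
}
for $v_1$ just below $\cC_-$.

\section{Building the Dressing Factor}\label{s4}

If $f$ is holomorphic near $\overline D$, then
\EQ{
(\sT f)(v)=f(x)+f(1/x)
}
is a holomorphic function of $v$ near $\cC$, end points included. In appendix \ref{aB} we show that $\sT$ is a bijection onto the functions holomorphic near $\cC$, with inverse
\EQ{
(\sK A)(x)=\oint_\gamma\frac{d\zeta}{2\pi i}\Big(\frac1{x-\zeta}+\frac1{2\zeta}\Big)A(v(\zeta))\ ,\qquad x\in D\ .
\label{Kdef}
}
Put
\EQ{
c_b(v)=\frac\pi b\cot\frac{\pi v}b\ ,\qquad c(v)=c_{\pm2\pi i}(v)=\frac12\coth\frac v2\ .
}
By \eqref{map}, $\sT\mu=v+\text{const}$. Together with \eqref{fact} this gives
\EQ{
\partial_{v'}\,\sT_y\big[L(x(v),y)-\tfrac12\mu(y)\big](v')=-c(v-v')\ .
\label{TL}
}

\vspace{0.3cm}\noindent{\bf The kernels}

We need an even solution of the difference equation
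\EQ{
\kappa(v+\hh)-\kappa(v-\hh)=c(v+\hh)+c(v-\hh)\ ,
\label{diff}
}
with the property that
\EQ{
\kappa(v-v')\ \text{is holomorphic for}\ |t(v)|<1\ \text{and}\ v'\in\cC\ .
\label{reg}
}

For $a/b\notin\mathbb R$, the series
\EQ{
\kappa_{a|b}(v)=\sum_{n=1}^\infty\big[c_b(v-na)-c_b(v+na)+2c_b(na)\big]
\label{kab}
}
converges exponentially. It is even and $b$-periodic, vanishes at $v=0$, and has its poles at $na+mb$ with $n\neq0$. The limits of $c_b(v\pm na)$ at large $n$ are opposite, so by telescoping
\EQ{
\kappa_{a|b}(v+\tfrac a2)-\kappa_{a|b}(v-\tfrac a2)=c_b(v+\tfrac a2)+c_b(v-\tfrac a2)\ .
\label{tele}
}
For type $\eta$ we take
\EQ{
\kappa_\eta=\kappa_{\hbar|\omega}\ .
\label{keta}
}
This is $2\pi i$-periodic and solves \eqref{diff}. A pole of $\kappa_\eta(v-v')$ with $v'\in\cC$ requires $t(v)$ to be a non-zero integer, so \eqref{reg} holds.

For type $\lambda$ we take
\EQ{
\kappa_\lambda(v)=-\int d\tau\,(\cosh v\tau-1)\,\frac{\cosh\frac12(\omega-\hbar)\tau}{\sinh\frac12\hbar\tau\,\sinh\frac12\omega\tau}\ .
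\label{klam}
}
The integral runs from $0$ to infinity along the ray on which $\ell\tau$ is imaginary and $\RE\hbar\tau>0$. On this ray $\RE\omega\tau=|\beta|\RE\hbar\tau$ and $\RE v\tau=t(v)\RE\hbar\tau$. Since $|\beta|>1$, the integral converges for $|t(v)|<1$, which gives \eqref{reg}. The bound $|\cosh s-1|\leq\frac12|s|^2\cosh\RE s$ shows that $\kappa_\lambda=O(|v|^2)$ for $|t|\leq\frac12$. Equation \eqref{diff} is checked in appendix \ref{aB}.

In either case let $G(v)=\int_0^v\kappa$, an odd function holomorphic near $[-2\ell,2\ell]$. The dressing factor is
\begin{equation}
\boxed{\ \sigma=\exp\big(\Delta_1\Delta_2\psi\big)\ ,\qquad \psi(x_1,x_2)=\sK_1\sK_2\,G(v_1-v_2)\ .\ }
\label{sol}
\end{equation}
We call the two versions $\sigma_\eta$ and $\sigma_\lambda$. In the usual notation $\psi=i\chi$. Terms in $\psi$ that depend on only one variable do not affect $\sigma$, and so neither does a constant added to $\kappa$.

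The double integrals of \cite{HHM,ALT} have the form \eqref{sol} with
\EQ{
G(v)=\log\Gamma_{q^2}(1+v/\hbar)-\log\Gamma_{q^2}(1-v/\hbar)\ .
}
If $\Gamma_{q^2}$ is defined by the integral representation of \cite{HHM}, differentiating twice gives $G''=\kappa_\lambda'$. If it is defined by the usual infinite product for $|q|<1$, one finds $G''=\kappa_\eta'$. The known dressing factors are therefore $\sigma_\lambda$ and $\sigma_\eta$ on their respective slices.

\vspace{0.3cm}\noindent{\bf Proof of the five conditions}

The integrand of $\psi$ involves $G$ only where it is holomorphic, so both contours can be pushed slightly inside $\gamma$. Hence $\psi$ is holomorphic near $\overline D\times\overline D$, which gives (i). The contours can also be held fixed under small changes of $(\ell,\hbar)$, so $\sigma$ is holomorphic in the couplings. Since $G$ is odd, $\psi$ is antisymmetric, which gives (ii). In the product in (v) the terms containing $x(v)$ cancel, and $x(v\pm\hbar)$ is regular on $\cC$.

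For (iii) and (iv), define
\EQ{
H(v,y)=-\sK_{v'\to y}\int_0^{v'}\kappa(v-s)\,ds\ ,
}
with the inner integral taken along $\cC$. By \eqref{reg}, $H$ is holomorphic for $|t(v)|<1$ and $y$ near $\overline D$. For $v$ near $\cC$ it equals $\sT_1\psi-\frac12G(v)$, and therefore
\EQ{
\Delta_2\big[\psi(x,y)+\psi(1/x,y)\big]=\Delta_2H(v,y)\ .
}
We use this to continue through the two cuts, which gives
\EQ{
\log\sigma^\uparrow&=\Delta_2\big[H(v_1+\hh,y)-\psi(x_1^+,y)-\psi(x_1^-,y)\big]\ ,\\
\log\sigma^\downarrow&=\Delta_2\big[\psi(x_1^+,y)+\psi(x_1^-,y)-H(v_1-\hh,y)\big]\ .
\label{updown}
}
Both expressions are holomorphic in the open band $|t(v_1)|<\frac12$. There, by \eqref{diff} and \eqref{TL}, the two functions
\EQ{
H(v_1+\hh,y)-H(v_1-\hh,y)\qquad\text{and}\qquad L(x_1^+,y)+L(x_1^-,y)-\mu(y)
}
have the same image under $\partial_{v'}\sT_y$. Since $\sT$ is injective, they differ by a term independent of $y$. The sum of the two lines of \eqref{updown} is therefore the logarithm of \eqref{cross2}.

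It remains to examine the edges of the band. The first line of \eqref{updown} is regular at the lower edge. This includes $\cC_+$, where $x_1^+$ is the local coordinate and $\psi$ extends across $\gamma$. The second line is regular at the upper edge for the same reason. So is the exponent in \eqref{cross2}, because $x_2^\pm\in D$, and hence so is $\log\sigma^\uparrow$.

For type $\eta$ all these expressions are $2\pi i$-periodic, so $\sigma$ is single-valued on the annulus $\cM$. For type $\lambda$, use the first line for $t\leq0$, and the second line with \eqref{cross2} for $t\geq0$. Then $H$ is needed only at heights $|t|\leq\frac12$, where it is $O(|v_1|^2)$, and the other terms are bounded. This establishes (iii) and (iv).

\section{Uniqueness}\label{s5}

Let $r(z_1,z_2)$ be the ratio of two solutions. It satisfies (i), (ii), (iii) and (v), and $r^\uparrow r^\downarrow=1$. We show in five steps that $r=\pm1$.

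\medskip
(1) \emph{The logarithm is single-valued.} Since $\cR_0$ is an annulus, $r$ has winding numbers $n_1$ and $n_2$ in its two arguments. Unitarity gives $n_1=-n_2$. By (iii), the winding number in $z_2$ does not change as $z_1$ moves through $\cM$. Hence $r(\bar z_1,z_2)r(z_1,z_2)=1$ gives $2n_2=0$. So $\log r$ is holomorphic near $\overline{\cR}_0\times\overline{\cR}_0$.

\medskip
(2) \emph{Fusion implies the decomposition.} Fix $z_2\in\cR_0$. By Cauchy's formula on the $e^{v_1}$-sphere, $\log r$ is the sum of a function holomorphic off $\cC_+$ and a function holomorphic off $\cC_-$:
\EQ{
\log r=f_+(x_1^+)+f_-(x_1^-)\ .
}
Each $f_\pm$ extends across $\gamma$, because $\log r$ extends across the corresponding boundary of $\cR_0$ and the other term is regular there. Condition (v) now says that $\exp2(f_++f_-)$ is invariant under $x\to1/x$ on $\gamma$. It therefore extends holomorphically to the whole $x$-sphere and is constant. Writing $f=f_+$, we have
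\EQ{
\log r=f(x_1^+)-f(x_1^-)+C\ ,
\label{dec}
}
where $f$ and $C$ depend on $z_2$.

\medskip
(3) \emph{The function $A=\sT f$ is entire.} Continuing \eqref{dec} through the cuts gives
\EQ{
\log r^\uparrow&=A(v_1+\hh)-f(x_1^+)-f(x_1^-)+C\ ,\\
\log r^\downarrow&=f(x_1^+)+f(x_1^-)-A(v_1-\hh)+C\ .
\label{rud}
}
By (iii), the first line continues $A$ to the band $0\leq t\leq1$ in the $v$-plane. The continuation is holomorphic on the edges, except possibly on the copies of $\cC$ and of $\cC+\hbar$. On $\cC$ itself $A$ is holomorphic by construction. The equation $r^\uparrow r^\downarrow=1$ says that, just below $\cC$,
\EQ{
A(v+\hbar)=A(v)+b\,\hbar\ ,\qquad b\,\hbar+2C\in2\pi i\mathbb Z\ ,
\label{per}
}
for a constant $b$. This shows that $A$ is holomorphic on $\cC+\hbar$ as well. For type $\lambda$ there are no other copies in the band. For type $\eta$ the other copies are regular too, since $r$ is single-valued on $\cM$ and so $A'$ is $2\pi i$-periodic.

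Both sides of \eqref{per} are now holomorphic in a connected neighbourhood of $\Gamma$. The equation therefore holds along all of $\Gamma$, and it extends $A$ to an entire function.

\medskip
(4) \emph{The function $A$ is linear.} For type $\eta$, $A'$ is entire with the independent periods $\hbar$ and $2\pi i$, so it is constant. For type $\lambda$, $A(v)-bv$ is entire and $\hbar$-periodic, so it is a Laurent series in $e^{2\pi iv/\hbar}$. By (iii) and the boundedness of $f$, it grows at most like a power of $|v|$ in a period strip, and only the constant term survives.

In both cases $A=bv+\text{const}$, and so $f=b\mu+\text{const}$. Using \eqref{per} to eliminate $C$,
\EQ{
r=\pm\exp\big[b(z_2)\,\cE(z_1)\big]\ ,\qquad \cE=\Delta\mu-\hh\ .
}
The function $\cE$ is proportional to the energy and is not constant. It follows that $b$ is holomorphic in $z_2$, and then that the sign is constant.

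\medskip
(5) \emph{Unitarity removes the energy term.} Apply $\partial_1\partial_2$ to the logarithm of (ii):
\EQ{
b'(z_2)\,\cE'(z_1)+b'(z_1)\,\cE'(z_2)=0\ .
}
Setting $z_1=z_2$ gives $b'=0$. Then $r$ depends only on $z_1$, and (ii) forces $r=\pm1$. This completes the proof of the main result.

\vspace{0.3cm}\noindent{\bf The role of the conditions}

Regularity alone would not give uniqueness. Let $B(v)=1/(e^v-w)$, where $w\neq0$ is not a value of $e^v$ on the closed band, and define
\EQ{
Q_w(z)=f_+(x^+)+f_-(x^-)\ ,\qquad f_\pm=\pm\sK\big[B(\,\cdot\mp\hh)\big]\ .
}
Then $Q_w^\uparrow=B(v)-f_+(x^+)+f_-(x^-)=-Q_w^\downarrow$, and this function is holomorphic and bounded on $\cM$. Multiplying $\sigma$ by
\EQ{
\exp\big[Q_w(z_1)Q_{w'}(z_2)-Q_{w'}(z_1)Q_w(z_2)\big]
}
therefore preserves (i)--(iv). The $Q_w$ are linearly independent, because their discontinuities across $\cC_+$ determine $B$ up to a constant. Without (v) there is thus an infinite-dimensional family of solutions.

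Condition (i) also fixes the light-cone gauge. It excludes the familiar factor $e^{ia(p_2E_1-p_1E_2)}$, since the momentum is not single-valued on $\cR_0$.

\section{Mirror Duality}\label{s6}

Take couplings of type $\eta$ with $|q|<1$, and define dual couplings by
\EQ{
\ell'=\ell-\frac\omega2\ ,\qquad \hbar'=\hbar\ ,\qquad\text{so that}\qquad \xi'=\frac1\xi\ .
}
They are again of type $\eta$, since $|\alpha'|=|\alpha|/(|\alpha|-1)$. The curve \eqref{disp} is unchanged, and \eqref{map} gives $v'=v-\omega/2$. In terms of $v$, the dual cut is $[\ell,\omega-\ell]$, the part of $\Gamma$ complementary to $\cC$.

Below $\Gamma$, which is the side $\RE v\to+\infty$, the function $x(v)$ and its dual coincide. The dual magnon sheet $\cR_0'$ therefore agrees with $\cR_0$ for $t<-\frac12$ and continues through $\cC_+$ into $\cM$. In other words, $\cR_0'$ is the mirror sheet of the original theory.

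Write $\sigma$ and $\sigma'$ for $\sigma_\eta$ at the original and dual couplings, and regard $x^\pm$ as coordinates on the torus. We will prove the following.

\begin{quote}
\emph{The improved dressing factor $\Sigma$, continued from the region $t(v_1),t(v_2)<-\frac12$, is holomorphic without zeros on $\cR_0'\times\cR_0'$, and there}
\end{quote}
\begin{equation}
\boxed{\ \Sigma(z_1,z_2)\equiv\frac{1-\frac1{x_1^+x_2^-}}{1-\frac1{x_1^-x_2^+}}\;\sigma(z_1,z_2)=\frac1{\sigma'(z_1,z_2)}\ .\ }
\label{dual}
\end{equation}
Since $\sigma'$ satisfies (i), it is enough to prove \eqref{dual} for large $\RE v_1$ and $\RE v_2$.

\vspace{0.3cm}\noindent{\bf A series for the dressing phase}

First let $\ell$ be imaginary, so that $\Gamma$ is the imaginary axis. Expanding the terms of \eqref{kab} in geometric series there gives, up to a term linear in $v$,
\EQ{
G(v)=\sum_{n=1}^\infty g_n\big(e^{nv}-e^{-nv}\big)\ ,\qquad g_n=\frac1n\cdot\frac{q^{2n}}{1-q^{2n}}\ .
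}
The convergence is uniform, so $\sK$ can be applied term by term. With $P_{\pm n}=\sK e^{\pm nv}$, and dropping functions of a single variable,
\EQ{
\psi(x_1,x_2)=\sum_{n=1}^\infty g_n\big[P_n(x_1)P_{-n}(x_2)-P_{-n}(x_1)P_n(x_2)\big]\ .
\label{series}
}

The $P_{\pm n}$ are rational functions. Expanding the $n$th power of \eqref{map} gives
\EQ{
P_n(x)=\frac1{(1-\xi^2)^n}\Bigg[\frac12\sum_{j=0}^n\binom nj^2\xi^{2j}+\sum_{0\leq i<j\leq n}\binom ni\binom nj\frac{\xi^{i+j}}{x^{j-i}}\Bigg]\ .
}
The involution $x\to\check x=-(x+\xi)/(1+\xi x)$ commutes with $x\to1/x$ and sends $v$ to $-v$. Hence
\EQ{
P_{-n}(x)=P_n(\check x)\ .
}
Indeed, these two functions have poles only at $x=0$ and $x=-\xi$ respectively, both outside $\overline D$, and $\sT$ maps them to $e^{\pm nv}$. Formula \eqref{series} thus gives the dressing phase of the $\eta$-deformed string, for all $0<\vartheta<\pi$, without any integrals.

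\vspace{0.3cm}\noindent{\bf Proof of the duality}

The dual theory has the same function $G$, so $\psi'$ is given by \eqref{series} with $P'_{\pm n}=\sK'e^{\pm nv}$. The points $0$ and $-\xi'=-1/\xi$ lie outside $\overline{D'}$. Now $P_n$ has its only pole at $0$, while $P_{-n}(1/x)$ has its only pole at $-1/\xi$. It follows that
\EQ{
P_n'(x)=P_n(x)\ ,\qquad P'_{-n}(x)=P_{-n}(1/x)=e^{-nv(x)}-P_{-n}(x)\ .
}
The functions $P_{-n}$ therefore cancel in the sum. For $x_1,x_2\in D\cap D'$,
\EQ{
\psi+\psi'=\sum_{n=1}^\infty g_n\big[P_n(x_1)\,e^{-nv(x_2)}-e^{-nv(x_1)}P_n(x_2)\big]\ .
}
Apply $\Delta_2$ to the first term. Since $g_n(q^{-n}-q^n)=q^n/n$, the result is
\EQ{
\sum_{n=1}^\infty\frac1n\,P_n(x_1)\,e^{-nv(x_2^-)}=-\sK\Big[\log\big(1-e^{v-v(x_2^-)}\big)\Big](x_1)\ .
}
By \eqref{fact} this equals $-L(x_1,x_2^-)$ up to a term independent of $x_1$. The second term is treated in the same way, and we arrive at
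\EQ{
\log\sigma\sigma'=-\Delta_1L(x_1,x_2^-)+\Delta_2L(x_1^-,x_2)=L(x_1^-,x_2^+)-L(x_1^+,x_2^-)\ .
\label{logdual}
}
This is \eqref{dual} for imaginary $\ell$.

For fixed $\hbar$ and $\omega$, the values of $\ell$ of type $\eta$ fill the strip
\EQ{
0<\frac{\IM(2\ell/\hbar)}{\IM(\omega/\hbar)}<1\ ,
}
which contains the imaginary segment between $0$ and $\omega/2$. The Taylor coefficients of both sides of \eqref{logdual} in $e^{-v_1}$ and $e^{-v_2}$ are holomorphic in $\ell$ on this strip. The identity theorem then gives \eqref{dual} in general.

To compare with \cite{ALT}, note that $v\to-v$ exchanges $P_n$ and $P_{-n}$ in \eqref{series}. Hence $\sigma'(-v_1,-v_2)=\sigma'(v_1,v_2)^{-1}$, and \eqref{dual} can be written as $\sigma'(v_1,v_2)=\Sigma(-v_1,-v_2)$. For real $q$ this is eq.~4.17 of \cite{ALT}, the step in their derivation of mirror duality for the S-matrix that rested on a numerical check.

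\section{Comparing the Two Families}\label{s7}

When $|\alpha|>1$ and $|\beta|>1$, both $\sigma_\eta$ and $\sigma_\lambda$ are defined. They share the magnon sheet, and they solve the same crossing equation along the same path between $\cC_+$ and $\cC_-$. Only their mirror bands differ. In appendix \ref{aB} we prove that, with $\omega=2\pi i\operatorname{sign}\beta$,
\EQ{
\kappa_\lambda=\kappa_{\hbar|\omega}+\kappa_{\omega|\hbar}\ .
\label{split}
}
This is the kernel version of the factorization of the double sine function \cite{Shintani}. It gives
\begin{equation}
\boxed{\ \sigma_\lambda=\sigma_\eta\,\sigma_{\rm CDD}\ ,\qquad \log\sigma_{\rm CDD}=\Delta_1\Delta_2\,\sK_1\sK_2\int_0^{v_1-v_2}\kappa_{\omega|\hbar}\ .\ }
\label{cdd}
\end{equation}
The poles of $\kappa_{\omega|\hbar}$ lie at $m\omega+n\hbar$ with $m\neq0$. They avoid $[-2\ell,2\ell]$ whenever $|\alpha|>1$, so $\sigma_{\rm CDD}$ continues holomorphically throughout the couplings of type $\eta$.

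The factor $\sigma_{\rm CDD}$ is never constant. To see this, note that if $\Delta f$ is constant then $f(x^+)$ has no discontinuity across $\cC_+$, so $f$ is constant. Were $\sigma_{\rm CDD}$ constant, applying this in each variable would show that its $\psi$-function is a sum of functions of one variable. Acting with $\partial_1\partial_2\sT_1\sT_2$ would then give $\kappa_{\omega|\hbar}'=0$, which is false.

We can now connect the two known slices. Consider the path
\EQ{
(\ell,\hbar)=e^{i\varphi}\Big(\vartheta,\ \frac{2\pi i}k\Big)\ ,\qquad0\leq\varphi\leq\frac\pi2\ ,\qquad\frac{\vartheta^2}{\pi^2}+\frac1{k^2}<1\ ,
}
with $\vartheta,k>0$. It starts at $q=e^{i\pi/k}$, $\xi=\tanh\frac\vartheta2$, and ends at $q=e^{-\pi/k}$, $\xi=i\tan\frac\vartheta2$. Along it $\alpha=\frac\pi\vartheta\sin\varphi$ and $\beta=k\cos\varphi$, so the path enters type $\eta$ before it leaves type $\lambda$.

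It follows that the dressing factor of \cite{HHM} continues analytically along this path to real $q$, where it equals $\sigma_\eta\sigma_{\rm CDD}$ and not $\sigma_\eta$. At the end point $\hbar$ is real and $v_1-v_2$ is imaginary with modulus at most $2\vartheta$. The series \eqref{kab} then gives
\EQ{
\log\sigma_{\rm CDD}=O\big(e^{-2k(\pi-\vartheta)}\big)
}
as $k\to\infty$ with $\vartheta$ and $v_1,v_2\notin\cC$ fixed. This is the semi-classical limit of the $\eta$-deformed string, so the difference is invisible at every order of that expansion, including the tree-level test of \cite{ABF}. At finite coupling, however, the integral and product definitions of $\Gamma_{q^2}$ give different S-matrices. By section \ref{s5}, only the product gives one that is regular on the mirror annulus.

\section{Discussion}

We have solved the crossing equation of the $q$-deformed S-matrix for complex couplings and shown that conditions (i)--(v) leave no freedom in the S-matrix. On the two physical slices this characterizes the dressing factors of \cite{HHM} and \cite{ALT}, and on the real slice it completes the derivation of mirror duality.

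Three limitations should be kept in mind. First, conditions (i), (iii) and (v) are physical input, the analogue of minimality and the bootstrap in a relativistic theory, and we have not derived them from a world-sheet action. Second, different logarithms $(\ell,\hbar)$ of the same $(q,\xi)$ define different sheets and crossing paths, and uniqueness holds for each choice separately. Third, the couplings \eqref{exc} are not covered. On $q^{\pm2}=e^{2\ell}$ the torus degenerates, while the remaining cases would need curved cuts.

The proof in section \ref{s5} uses only the homogeneous crossing equation and the geometry of the cuts. It would be interesting to adapt it to the quantum deformations of strings on AdS$_3$.

\appendix

\section{The Range of the Couplings}\label{aA}

Let $\cA=\IM(2\bar\ell\hbar)$, which vanishes exactly when $\ell$ and $\hbar$ are linearly dependent over $\mathbb R$. From \eqref{ab},
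\EQ{
\alpha\cA=-2\pi\RE\hbar\ ,\qquad\beta\cA=4\pi\RE\ell\ .
}
Put $a=2\pi|\RE\hbar|$ and $b=4\pi|\RE\ell|$. The couplings are of at least one type if and only if $0<|\cA|<\max(a,b)$. At fixed $(q^2,\xi)$ we may shift $\ell$ and $\hbar$ by multiples of $2\pi i$, and the values attained are $\cA+2a\mathbb Z+b\mathbb Z$. Suppose that none of them is in the required range.

If $a=b=0$, then $|q|=1$ and $\xi$ is imaginary.

If $b\geq a$ and $b>0$, all the values lie in $b\mathbb Z$. Then $2a/b\in\{0,1,2\}$ and the value $\cA=0$ is attained. For that choice $\hbar=\pm(2a/b)\ell$, so $q^2$ is $1$, $e^{\pm\ell}$ or $e^{\pm2\ell}$.

If $a>b$, all the values lie in $a\mathbb Z$. This forces $b=0$ and then $\ell\in i\pi\mathbb Z$, so that $\xi$ is $0$ or $\infty$.

Apart from the excluded values of $q$ and $\xi$, these are the cases \eqref{exc}.

\section{Identities for the Operators and Kernels}\label{aB}

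\noindent{\bf The inverse of $\sT$}

The contour in \eqref{Kdef} runs anti-clockwise. Moving it to a curve $\gamma_{\rm in}$ slightly inside $\gamma$ shows that $\sK A$ is holomorphic near $\overline D$. The kernel equals $(x+\zeta)/2\zeta(x-\zeta)$. In $\sK A(1/x)$ substitute $\zeta\to1/\zeta$, which leaves $A$ unchanged and turns $\gamma_{\rm in}$ into a curve $\gamma_{\rm out}$ outside $\gamma$. For $x$ near $\gamma$ this gives
\EQ{
\sK A(x)+\sK A(1/x)=\Big(\oint_{\gamma_{\rm out}}-\oint_{\gamma_{\rm in}}\Big)\frac{d\zeta}{2\pi i}\,\frac{\zeta+x}{2\zeta(\zeta-x)}\,A(v(\zeta))=A(v(x))\ .
}
So $\sT\sK=1$. If $\sT f=0$, the relation $f(x)=-f(1/x)$ extends $f$ to the whole sphere, so $f$ is constant and hence zero. Thus $\sT$ is a bijection.

\vspace{0.3cm}\noindent{\bf The difference equation for $\kappa_\lambda$}

Take any ray on which $\RE\omega\tau\geq\RE\hbar\tau>0$. For $|\RE v\tau|<\frac12\RE\hbar\tau$, \eqref{klam} gives
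\EQ{
\kappa_\lambda(v+\hh)-\kappa_\lambda(v-\hh)=-\sum_\pm\int d\tau\,\frac{\sinh\big(v\pm\frac12(\omega-\hbar)\big)\tau}{\sinh\frac12\omega\tau}\ .
}
Each term is evaluated with the standard integral
\EQ{
\int d\tau\,\frac{\sinh s\tau}{\sinh\frac12\omega\tau}=\frac\pi\omega\tan\frac{\pi s}\omega\ ,\qquad|\RE s\tau|<\tfrac12\RE\omega\tau\ .
}
The result is $c_\omega(v-\hh)+c_\omega(v+\hh)$, which is \eqref{diff}.

\vspace{0.3cm}\noindent{\bf The splitting of $\kappa_\lambda$}

Suppose that $\hbar/\omega\notin\mathbb R$. The integrand of \eqref{klam} has no poles in the sector where $\RE\hbar\tau$ and $\RE\omega\tau$ are both positive. For small $v$ we may therefore rotate to the ray on which they are equal.

On that ray the integral is symmetric in $\hbar$ and $\omega$. By the previous calculation it satisfies \eqref{tele} both for $(a,b)=(\hbar,\omega)$ and for $(a,b)=(\omega,\hbar)$. The first of these equations continues $\kappa_\lambda$ to a meromorphic function with poles only on the lattice $\hbar\mathbb Z+\omega\mathbb Z$.

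It follows that $\kappa_\lambda-\kappa_{\hbar|\omega}-\kappa_{\omega|\hbar}$ has the periods $\hbar$ and $\omega$ and has no poles off the lattice. It is regular and zero at the origin, so it vanishes identically. This proves \eqref{split}.

\end{document}
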